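\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\lip}{\mathrm{Lip}_\sigma}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{The stochastic heat equation started from a measure:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Conus, Joseph, Khoshnevisan and Shiu on
existence, uniqueness and moments for
$\partial_tu=\mathcal{L}u+\sigma(u)\dot W$ started from a finite measure.
Here $\mathcal{L}$ generates a symmetric L\'evy process, $\sigma$ is Lipschitz
with $\sigma(0)=0$, and $\dot W$ is space-time white noise. One estimate on the
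Picard differences handles all times and all moments. It halves the exponent in
the moment bound, and it gives existence and uniqueness under Dalang's
condition alone.

We also reprove their theorem that the solution is nonnegative and bounded in
space when $\mathcal{L}$ is a multiple of the Laplacian. The proof needs neither
a comparison theorem nor compact support of the initial measure.
\end{abstract}

\section{Introduction}

Let $\varkappa>0$, let $\sigma:\R\to\R$ be Lipschitz with $\sigma(0)=0$, and
let $u$ solve
\begin{equation}\label{heat0}
  \frac{\partial}{\partial t}u_t(x)
  =\frac{\varkappa}{2}\frac{\partial^2}{\partial x^2}u_t(x)
  +\sigma(u_t(x))\dot W_t(x),
\end{equation}
where $\dot W$ is space-time white noise. Whether $u_t$ is a bounded function
depends on the initial data. If $\sigma(x)=cx$ with $c>0$ and $u_0\equiv1$, it
is almost surely unbounded \cite{CJK}. In answer to a question of Ben Arous,
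Corwin and Quastel, it was shown by Conus, Joseph, Khoshnevisan and Shiu
\cite{CJKS} that $u_t$ is bounded when $u_0$ is a finite measure of compact
support. They deduced this from their main result, a theorem on existence,
uniqueness and moments in which the Laplacian is replaced by the generator of a
symmetric L\'evy process.

This note gives simpler proofs of both results, in stronger forms. The main one
is Theorem \ref{th:main} below, and its proof consists of two elementary lemmas
and one Picard iteration. The result on boundedness reads as follows.

\begin{theorem}\label{th:bounded}
For every finite Borel measure $u_0$, the solution to \eqref{heat0} has a
modification that is continuous and nonnegative on $(0,\infty)\times\R$, and
\[
  \E\Big(\sup_{0<t\le T}\,\sup_{x\in\R}\big|t^{1/2}u_t(x)\big|^k\Big)<\infty
  \qquad\text{for all $T>0$ and $k\ge2$.}
\]
In particular, almost surely, $\sup_xu_t(x)=\sup_x|u_t(x)|<\infty$ for all
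$t>0$ simultaneously.
\end{theorem}

\section{Some background}

\subsection{White noise}

Stochastic integrals are those of Walsh \cite{Walsh}, and $\|\cdot\|_k$ is the
norm of $L^k(\Omega)$. We use It\^o calculus and the following standard facts.
\begin{enumerate}
\item If $\Phi$ is predictable and $\E\int_0^t\!\int_\R\Phi^2<\infty$, then
$N_s:=\int_{(0,s)\times\R}\Phi\,\d W$, $s\le t$, is a continuous
$L^2$-martingale with $\langle N\rangle_s=\int_0^s\!\int_\R\Phi^2$.
\item If such integrands $\Phi^z$ depend measurably on a parameter $z$, their
integrals have versions that are jointly measurable in $z$ and predictable
\cite{SY}. We always use these versions.
\item If moreover $\mu$ is a finite measure and
$\int\mu(\d z)\,\E\int_0^t\!\int_\R(\Phi^z)^2<\infty$, then the integrals with
respect to $\mu$ and $W$ can be interchanged \cite[Theorem 2.6]{Walsh}.
\end{enumerate}

\subsection{L\'evy processes}

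Let $X$ be a symmetric L\'evy process on $\R$ with generator $\mathcal{L}$ and
exponent $\Psi\ge0$, so that $\E\,\e^{i\xi X_t}=\e^{-t\Psi(\xi)}$. As in
\cite{CJKS}, we assume Dalang's condition \cite{Dalang}:
\begin{equation}\label{dalang}
  \Upsilon(\beta):=\frac1{2\pi}\int_\R\frac{\d\xi}{\beta+2\Psi(\xi)}<\infty
  \qquad(\beta>0).
\end{equation}
Then $\e^{-t\Psi}\le(1+t\Psi)^{-1}$ is integrable, so $X$ has the jointly
continuous transition densities
$p_t(x)=(2\pi)^{-1}\int_\R\e^{-ix\xi-t\Psi(\xi)}\,\d\xi$. Put $g(t):=p_t(0)$.
This formula shows that $p_t\le g(t)$ and that $g$ is nonincreasing. Writing
$\hat\varphi(b):=\int_0^\infty\e^{-bt}\varphi(t)\,\d t$, it also gives
\begin{equation}\label{laplace}
  \hat g(b)=2\Upsilon(2b)\qquad(b>0).
\end{equation}
In particular, $g$ is integrable near $0$. The authors of \cite{CJKS} assume in
addition that
\[
  \Theta:=\sup_{t>0}\frac{g(t/2)}{g(t)}
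\]
is finite. We assume this only where we say so.

\section{The main result}

We study the equation
\begin{equation}\label{heat}
  \frac{\partial}{\partial t}u_t(x)=(\mathcal{L}u_t)(x)+\sigma(u_t(x))\dot W_t(x)
  \qquad(t>0,\ x\in\R),
\end{equation}
where $\sigma(0)=0$, $\sigma$ has Lipschitz constant $\lip$, and $u_0$ is a
nonrandom finite Borel measure. Set $m:=u_0(\R)$ and $h_t:=p_t*u_0$. Then
\[
  h_t\le mg(t),\qquad \int_\R h_t=m,\qquad p_{t-s}*h_s=h_t\quad(0<s<t).
\]
A \emph{mild solution} is a predictable random field $u$ such that
$u=h+\mathcal{S}\sigma(u)$ a.s.\ at each $(t,x)$, where
\[
  (\mathcal{S}\Phi)_t(x):=\int_{(0,t)\times\R}p_{t-s}(x-y)\Phi_s(y)\,W(\d s\,\d y).
\]

In \cite{CJKS} the solution is built up to a small time that depends on the
order of the moment. It is then restarted and continued by means of the
theorems of Dalang \cite{Dalang} and of Foondun and Khoshnevisan \cite{FK} for
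bounded initial data. Chen and Dalang \cite{CD1,CD2} avoid the restart, and
allow more general measures, by using formulas and estimates specific to
Gaussian and stable kernels.

The closest short proof is that of Huang \cite{Huang}, who runs a contraction in
a weighted norm. He imposes a further integrability condition on $\Psi$ and
obtains a different exponent. The key lemma, in the arXiv version, represents
the bridge of $X$ as $X_s-(s/t)X_t$ plus a linear function. This is valid for
Brownian motion but not in general: for a stable process of index
$\alpha\in(1,2)$ the bridge has finite variance and $X_s-(s/t)X_t$ does not.
Our proof uses nothing about $p$ beyond the semigroup property and the facts
listed in Section 2.

We need three definitions. As in \cite{FK,CJKS}, let
\[
  \gamma(k):=\inf\big\{\beta>0:\ 4k\,\lip^2\,\Upsilon(2\beta/k)<1\big\},
\]
which is finite because $\Upsilon$ decreases to $0$. Next let
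\[
  \Gamma(t):=\Big(\sum_{n=1}^\infty\sqrt{n\,2^{1-n}g(t/n)}\,\Big)^2 .
\]
This function is nonincreasing. It is integrable on every $(0,T)$, and hence
finite, by Minkowski's inequality and $\int_0^Tg(t/n)\,\d t\le n\int_0^Tg$.
Finally, call a measurable function $F\ge0$ on $(0,\infty)\times\R$ \emph{tame}
if for every $T>0$ there is a nonincreasing $\varphi\in L^1(0,T)$ with
\[
  F_t(x)\le\varphi(t)\,(1+h_t(x))\qquad(0<t<T,\ x\in\R).
\]

\begin{theorem}\label{th:main}
Equation \eqref{heat} has a mild solution $u$ such that, for all $t>0$,
$x\in\R$ and $k\in[2,\infty)$,
\begin{equation}\label{moment}
  \E\big(|u_t(x)|^k\big)\le\e^{\gamma(k)t/2}\,\big\{m\,\Gamma(t)\,h_t(x)\big\}^{k/2}.
\end{equation}
Every mild solution $v$ for which $\|v\|_2^2$ is tame is a modification of $u$.
If $\Theta<\infty$, then $\Gamma(t)\le C_\Theta\,p_t(0)$ for all $t>0$, where
$C_\Theta$ is finite and depends only on $\Theta$.
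\end{theorem}

This contains the main theorem of \cite{CJKS}, which states for $\Theta<\infty$
and $\epsilon>0$ that
\begin{equation}\label{cjks}
  \E\big(|u_t(x)|^k\big)\le C_\epsilon^k\,\e^{(1+\epsilon)\gamma(k)t}
  \big\{1+p_t(0)h_t(x)\big\}^{k/2},
\end{equation}
with uniqueness among solutions that satisfy
$\|v_t(x)\|_2^2\le C\e^{(1+\epsilon)\gamma(2)t}\{1\vee p_t(0)h_t(x)\}$.
Indeed, the last bound is tame, and \eqref{moment} gives \eqref{cjks} with
$C_\epsilon=(mC_\Theta)^{1/2}$.

The arXiv statement of \eqref{cjks} does not list $m$ among the quantities on
which $C_\epsilon$ depends. For $m\le1$ we obtain that statement literally. For
large $m$ the dependence cannot be avoided: if $u_0=m\delta_0$, then the
left side of \eqref{cjks} at $x=0$ is at least $(\E u_t(0))^k=m^kg(t)^k$, while
the factor in braces contributes only the order $m^{k/2}$.

\section{An example}

Let $\Psi(\xi)=\varkappa|\xi|^\alpha$ with $\alpha\in(1,2]$. By scaling, $g(t)$
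is proportional to $(\varkappa t)^{-1/\alpha}$ and $\Upsilon(\beta)$ to
$\varkappa^{-1/\alpha}\beta^{-1+1/\alpha}$. Thus $\Theta=2^{1/\alpha}$, and
Theorem \ref{th:main} gives
\[
  \sup_{x\in\R}\|u_t(x)\|_k\le\frac{C_\alpha\,m}{(\varkappa t)^{1/\alpha}}
  \exp\Big(C_\alpha\,t\,\big(k^\alpha\lip^{2\alpha}/\varkappa\big)^{1/(\alpha-1)}\Big).
\]
Section \ref{s:bounded} shows that Theorem \ref{th:bounded} also holds here,
with $t^{1/\alpha}$ in place of $t^{1/2}$. In both results the power of $t$ is
sharp as $t\downarrow0$, since $\E u_t(0)=g(t)$ when $u_0=\delta_0$.

\section{Preliminaries}

\subsection{A moment inequality}

The first lemma is Zakai's inequality \cite{Zakai}, written for white noise.
Its constant is $k-1$, where the Burkholder--Davis--Gundy inequality used in
\cite{FK,CJKS} gives $4k$. This gain pays for the crude bound
$p_t^2\le g(t)p_t$, and lets us use that bound for all times.

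\begin{lemma}\label{lem:zakai}
Let $k\ge2$ and let $\Phi$ be predictable. If the right side is finite, then
\[
  \Big\|\int_{(0,t)\times\R}\Phi\,\d W\Big\|_k^2
  \le(k-1)\int_0^t\!\!\int_\R\|\Phi_s(y)\|_k^2\,\d y\,\d s .
\]
\end{lemma}

\begin{proof}
Let $N_s:=\int_{(0,s)\times\R}\Phi\,\d W$. By stopping and Fatou's lemma we may
assume that $N$ is bounded. By It\^o's formula $f(s):=\E|N_s|^k$ is absolutely
continuous, and by H\"older's inequality, for a.e.\ $s$,
\[
  f'(s)=\tfrac{k(k-1)}2\int_\R\E\big(|N_s|^{k-2}\Phi_s(y)^2\big)\,\d y
  \le\tfrac{k(k-1)}2\,f(s)^{1-2/k}\int_\R\|\Phi_s(y)\|_k^2\,\d y .
\]
So for $\delta>0$ the derivative of $(f+\delta)^{2/k}$ is at most
$(k-1)\int_\R\|\Phi_s(y)\|_k^2\,\d y$. Integrate, and let $\delta\downarrow0$.
\end{proof}

For measurable $F\ge0$ define
\[
  (\K F)_t(x):=\int_0^t\!\!\int_\R p_{t-s}^2(x-y)F_s(y)\,\d y\,\d s .
\]
Lemma \ref{lem:zakai} then says that
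\begin{equation}\label{SK}
  \|\mathcal{S}\Phi\|_k^2\le(k-1)\,\K\big(\|\Phi\|_k^2\big).
\end{equation}

\subsection{A convolution inequality}

The first step in the next proof, which removes the space variable, comes from
\cite{CJKS}. The second is the familiar device of singling out the largest term
of a sum. Applying it once to the whole $n$-fold convolution avoids the factor
$(2\Theta)^n$ of \cite{CJKS}.

\begin{lemma}\label{lem:key}
\emph{(i)} Let $H=c+h$ with a constant $c\ge0$, and let $\varphi\ge g$ be
nonincreasing on $(0,\infty)$. For all $n\ge1$ and $b>0$,
\[
  \big(\K^{n-1}(\varphi H)\big)_t(x)
  \le n\,\varphi(t/n)\,\hat\varphi(b)^{n-1}\,\e^{bt}\,H_t(x).
\]
\emph{(ii)} If $F$ is tame, then
$\sum_{n\ge0}A^n\sqrt{(\K^nF)_t(x)}<\infty$ for all $A,t>0$ and $x\in\R$.
\end{lemma}

\begin{proof}
(i) Since $p_r^2\le\varphi(r)p_r$ and $p_{t-s}*H_s=H_t$, every function
$\psi\ge0$ of time satisfies
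\[
  \big(\K(\psi H)\big)_t(x)\le H_t(x)\int_0^t\varphi(t-s)\psi(s)\,\d s .
\]
By induction, the left side in (i) is at most $H_t(x)$ times the $n$-fold
convolution
\[
  \int_{\substack{s_1+\dots+s_n=t\\ s_1,\dots,s_n>0}}
  \varphi(s_1)\cdots\varphi(s_n)\,\d s_1\cdots\d s_{n-1}.
\]
One of the $s_i$ is at least $t/n$, and its factor is at most $\varphi(t/n)$.
By symmetry the convolution is therefore at most
\[
  n\,\varphi(t/n)\int_{s_1+\dots+s_{n-1}<t}\ \prod_{i=1}^{n-1}\varphi(s_i)\,\d s_i
  \le n\,\varphi(t/n)\,\e^{bt}\,\hat\varphi(b)^{n-1}.
\]

(ii) Take $T>t$ and $\varphi$ as in the definition of tameness, and replace
$\varphi$ by $g+\varphi\1_{(0,T)}$. Then $\hat\varphi(b)\to0$ as $b\to\infty$,
so we can choose $b$ with $A^2\hat\varphi(b)<1$. Now apply (i) with $c=1$, and
note that $\varphi(t/n)\le(n/t)\int_0^t\varphi$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

Let $u^{(0)}:=0$ and $u^{(n+1)}:=h+\mathcal{S}\sigma(u^{(n)})$. Fix $k\ge2$ and
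$\beta>\gamma(k)$, and put $b:=\beta/k$ and $\lambda:=(k-1)\lip^2$. By
\eqref{laplace} and the definition of $\gamma(k)$,
\[
  \lambda\,\hat g(b)=2(k-1)\lip^2\,\Upsilon(2\beta/k)\le\tfrac12 .
\]
Let $D^{(n)}:=\|u^{(n)}-u^{(n-1)}\|_k^2$. Then $D^{(1)}=h^2\le mgh$, and
$D^{(n+1)}\le\lambda\K D^{(n)}$ by \eqref{SK}. Lemma \ref{lem:key}(i), with
$\varphi=g$ and $c=0$, gives
\begin{equation}\label{diff}
  D^{(n)}_t(x)\le m\,\e^{bt}\,h_t(x)\cdot n\,2^{1-n}g(t/n).
\end{equation}
These bounds are tame, so by Lemma \ref{lem:key}(ii) they also show,
inductively, that each iterate is well defined. Summing square roots, we get
\begin{equation}\label{sum}
  \Big(\sum_{n\ge1}\big\|u^{(n)}_t(x)-u^{(n-1)}_t(x)\big\|_k\Big)^2
  \le m\,\e^{bt}\,\Gamma(t)\,h_t(x).
\end{equation}
Thus $u^{(n)}_t(x)$ converges a.s.\ and in $L^k(\Omega)$. Let $u_t(x)$ be the
limit where it exists and $0$ elsewhere. This field is predictable and does not
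depend on $k$ or $\beta$. Letting $\beta\downarrow\gamma(k)$ in \eqref{sum}
proves \eqref{moment}.

The functions $\|u-u^{(n)}\|_2^2$ tend to $0$ pointwise and are dominated by the
right side of \eqref{sum}, which is tame. So $\K(\|u-u^{(n)}\|_2^2)\to0$ by
dominated convergence. By \eqref{SK},
$\mathcal{S}\sigma(u^{(n)})\to\mathcal{S}\sigma(u)$ in $L^2(\Omega)$ at each
point. Hence $u$ is a mild solution.

If $v$ is a mild solution with $\|v\|_2^2$ tame, then $F:=\|u-v\|_2^2$ is tame
and $F\le\lip^2\K F$. Hence $F\le\lip^{2n}\K^nF\to0$ by Lemma
\ref{lem:key}(ii). This proves uniqueness.

Finally, if $\Theta<\infty$, then
$g(t/n)\le\Theta^{\lceil\log_2n\rceil}g(t)\le\Theta\,n^{\log_2\Theta}g(t)$.
Therefore $\Gamma\le C_\Theta\,g$ with
$C_\Theta:=\Theta\big(\sum_{n\ge1}(n^{1+\log_2\Theta}\,2^{1-n})^{1/2}\big)^2$.
\qed

\section{Positivity}

In \cite{CJKS}, nonnegativity is deduced from a stability estimate and Mueller's
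comparison principle \cite{Mueller}. For other comparison theorems see Shiga
\cite{Shiga} and, for initial measures, Chen and Kim \cite{CK}. We argue
directly, by combining two known ideas. One is to view \eqref{heat} as a linear
equation with a bounded predictable coefficient, as in Mueller and Nualart
\cite{MN}. The other is the Feynman--Kac formula for smoothed noise, as in
Bertini and Cancrini \cite{BC}; smoothing is also used to prove nonnegativity
for a linear equation in \cite[\S2]{LXY}. We smooth the deterministic kernels of
an expansion of $u$, so that passing to the limit needs no new estimate.

\begin{proposition}\label{pr:pos}
The solution of Theorem \ref{th:main} satisfies $u_t(x)\ge0$ a.s.\ for each
$t>0$ and $x\in\R$.
\end{proposition}

\begin{proof}
Let $\rho:=\sigma(u)/u$, with $0/0:=0$. Then $\rho$ is predictable and
$|\rho|\le\lip$. Fix $(t,x)$ and let
$\Delta_n:=\{0<s_1<\dots<s_n<t\}\times\R^n$. For $F\in L^2(\Delta_n)$, let
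$J_n(F)$ be the $n$-fold iterated integral of $F$ against
$\rho_s(y)W(\d s\,\d y)$, and let $J_0$ be the identity on constants. The
isometry, applied $n$ times, gives $\|J_n(F)\|_2\le\lip^n\|F\|_{L^2(\Delta_n)}$.

We iterate the equation $u=h+\mathcal{S}(\rho u)$. After $n$ steps the
remainder has second moment at most $\lip^{2n}\K^n(\|u\|_2^2)$, which tends to
$0$ by Lemma \ref{lem:key}(ii). Thus $u_t(x)=\sum_{n\ge0}J_n(F_n)$, where
$F_0:=h_t(x)$ and
\[
  F_n(s,y):=h_{s_1}(y_1)\,p_{s_2-s_1}(y_2-y_1)\cdots p_{t-s_n}(x-y_n).
\]
Since $\|F_n\|_{L^2(\Delta_n)}^2=(\K^n(h^2))_t(x)$, the same lemma gives
\begin{equation}\label{summable}
  \sum_{n\ge0}\lip^n\,\|F_n\|_{L^2(\Delta_n)}<\infty .
\end{equation}

Next let $f\in L^2((0,t)\times\R)$ and $N_s:=\int_{(0,s)\times\R}f\rho\,\d W$.
The exponential martingale $\mathcal{E}:=\exp(N-\langle N\rangle/2)$ is bounded
in $L^2(\Omega)$ and solves $\d\mathcal{E}=\mathcal{E}\,\d N$. Iterating this
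equation leaves a remainder whose second moment is
$O((\lip\|f\|_{L^2})^{2n}/n!)$, so
\begin{equation}\label{exp}
  \sum_{n\ge0}J_n(f^{\otimes n})=\mathcal{E}_t>0 .
\end{equation}

It remains to approximate $(F_n)$ by mixtures of the sequences
$(f^{\otimes n})$. Let $Q$ be the finite measure on paths $w$ that is the law
of $X$ with initial measure $u_0$. For $0<\epsilon<t$ define
\[
  f_w(s,y):=\1_{\{s<t-\epsilon\}}\,p_\epsilon(y-w_s),\qquad
  F_n^\epsilon:=\int p_\epsilon(x-w_{t-\epsilon})\,f_w^{\otimes n}\,Q(\d w).
\]
Since $\|f_w^{\otimes n}\|_{L^2(\Delta_n)}^2\le(tg(\epsilon))^n/n!$ for every
$w$, we may interchange $\sum_nJ_n$ with this Bochner integral. By \eqref{exp},
$\sum_nJ_n(F_n^\epsilon)\ge0$ a.s.

On the other hand, the Markov property gives $F_0^\epsilon=F_0$ and, for
$n\ge1$,
\[
  F_n^\epsilon(s,\cdot)=\1_{\{s_n<t-\epsilon\}}\;p_\epsilon^{\otimes n}*F_n(s,\cdot).
\]
As $p_\epsilon$ is an approximate identity,
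$\|F_n^\epsilon\|_{L^2(\Delta_n)}\le\|F_n\|_{L^2(\Delta_n)}$ and
$F_n^\epsilon\to F_n$ in $L^2(\Delta_n)$ as $\epsilon\downarrow0$. By
\eqref{summable}, $\sum_nJ_n(F_n^\epsilon)\to u_t(x)$ in $L^2(\Omega)$. Hence
$u_t(x)\ge0$ a.s.
\end{proof}

\section{Proof of Theorem \ref{th:bounded}}\label{s:bounded}

We assume only that $g(t)=O(t^{-\theta})$ as $t\downarrow0$ for some
$\theta\in(0,1)$, and prove the theorem with $t^\theta$ in place of $t^{1/2}$.
Equation \eqref{heat0} is the case $\theta=1/2$. The argument is the
factorization method of Da Prato, Kwapie\'n and Zabczyk \cite{DKZ}. Chen and
Huang \cite{CH} used it to bound the supremum over the whole space for initial
functions in $L^p\cap L^\infty$. We add a weight $s^\theta$, which absorbs the
singularity at time zero.

Fix $T>0$ and $0<a<(1-\theta)/2$. By Jensen's inequality it suffices to treat
$k>(1+\theta)/a$. Below, all times lie in $(0,T]$, and the constants $C$ do not
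depend on the time and space variables. We have $g(t)\le Ct^{-\theta}$, hence
$\Gamma(t)\le Ct^{-\theta}$, and so $\|u_t(x)\|_k^2\le Ct^{-\theta}h_t(x)$ by
\eqref{moment}. Define
\[
  Z_s(y):=s^\theta\int_{(0,s)\times\R}(s-r)^{-a}p_{s-r}(y-z)\,\sigma(u_r(z))\,W(\d r\,\d z).
\]
By Lemma \ref{lem:zakai}, the bound $p^2\le gp$, and $2a+\theta<1$,
\begin{equation}\label{Z}
  \|Z_s(y)\|_k^2\le Cs^{2\theta}h_s(y)\int_0^s(s-r)^{-2a-\theta}r^{-\theta}\,\d r
  \le Cs^\theta h_s(y).
\end{equation}
Since $s^\theta h_s(y)\le C$, it follows that $\E|Z_s(y)|^k\le Ch_s(y)$. Since
$\int_\R h_s=m$, we conclude that
\begin{equation}\label{ZLk}
  \E\,\|Z\|_{L^k((0,T)\times\R)}^k<\infty .
\end{equation}

For $f\in L^k((0,T)\times\R)$ let
\[
  (Rf)_t(x):=\int_0^t\!\!\int_\R(t-s)^{a-1}p_{t-s}(x-y)\,s^{-\theta}f_s(y)\,\d y\,\d s .
\]
The semigroup property and the identity
$\int_r^t(t-s)^{a-1}(s-r)^{-a}\,\d s=\pi/\sin(\pi a)$ give, at each $(t,x)$,
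\begin{equation}\label{factor}
  u_t(x)=h_t(x)+\frac{\sin(\pi a)}{\pi}\,(RZ)_t(x)\qquad\text{a.s.}
\end{equation}
Here we used the stochastic Fubini theorem with the finite measure
$\mu(\d s\,\d y)=(t-s)^{a-1}p_{t-s}(x-y)\,\d s\,\d y$ on $(0,t)\times\R$. It
applies because, by \eqref{Z},
\[
  \int\|s^{-\theta}Z_s(y)\|_2^2\,\mu(\d s\,\d y)
  \le Ch_t(x)\int_0^t(t-s)^{a-1}s^{-\theta}\,\d s<\infty .
\]

Let $q:=k/(k-1)$. H\"older's inequality and $\int_\R p_r^q\le g(r)^{q-1}$ give
\begin{equation}\label{holder}
\begin{split}
  |(Rf)_t(x)|&\le C\|f\|_{L^k}
  \Big(\int_0^t(t-s)^{(a-1-\theta/k)q}\,s^{-\theta q}\,\d s\Big)^{1/q}\\
  &=C\|f\|_{L^k}\,t^{a-(1+\theta)/k-\theta}\ \le\ C\|f\|_{L^k}\,t^{-\theta}.
\end{split}
\end{equation}
The integral converges because $a>(1+\theta)/k$ and $1/k<a<1-\theta$.

Moreover, $Rf$ is continuous on $(0,T]\times\R$. If $f$ vanishes for small $s$,
this holds because $Rf$ is then the convolution of a function in $L^q(\R^2)$
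with one in $L^k(\R^2)$. Such $f$ are dense in $L^k$, and \eqref{holder} extends
the claim to all $f$.

The function $h$ is continuous and $t^\theta h_t\le C$. So by \eqref{ZLk} and
\eqref{holder}, the right side of \eqref{factor} is a continuous modification of
$u$ on $(0,T]\times\R$, and it satisfies
\[
  \sup_{0<t\le T}\,\sup_{x\in\R}\,t^\theta|u_t(x)|
  \le C\big(1+\|Z\|_{L^k((0,T)\times\R)}\big)\in L^k(\Omega).
\]
By continuity, the modifications obtained for different $T$ and $k$ agree
almost surely on their common domains. By continuity and Proposition
\ref{pr:pos}, they are almost surely nonnegative everywhere.
\qed

\begin{thebibliography}{99}\small

\bibitem{BC} L. Bertini and N. Cancrini,
The stochastic heat equation: Feynman--Kac formula and intermittence,
\emph{J. Statist. Phys.} \textbf{78} (1995), 1377--1401.

\bibitem{CD1} L. Chen and R. C. Dalang,
Moments and growth indices for the nonlinear stochastic heat equation with rough
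initial conditions, \emph{Ann. Probab.} \textbf{43} (2015), 3006--3051.

\bibitem{CD2} L. Chen and R. C. Dalang,
Moments, intermittency and growth indices for the nonlinear fractional
stochastic heat equation,
\emph{Stoch. Partial Differ. Equ. Anal. Comput.} \textbf{3} (2015), 360--397.

\bibitem{CH} L. Chen and J. Huang,
Superlinear stochastic heat equation on $\R^d$, arXiv:2208.03853.

\bibitem{CK} L. Chen and K. Kim,
On comparison principle and strict positivity of solutions to the nonlinear
stochastic fractional heat equations, arXiv:1410.0604.

\bibitem{CJK} D. Conus, M. Joseph and D. Khoshnevisan,
On the chaotic character of the stochastic heat equation, before the onset of
intermittency, \emph{Ann. Probab.} \textbf{41} (2013), 2225--2260.

\bibitem{CJKS} D. Conus, M. Joseph, D. Khoshnevisan and S.-Y. Shiu,
Initial measures for the stochastic heat equation,
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{50} (2014), 136--153;
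arXiv:1110.4079.

\bibitem{Dalang} R. C. Dalang,
Extending the martingale measure stochastic integral with applications to
spatially homogeneous s.p.d.e.'s,
\emph{Electron. J. Probab.} \textbf{4} (1999), no.~6.

\bibitem{DKZ} G. Da Prato, S. Kwapie\'n and J. Zabczyk,
Regularity of solutions of linear stochastic equations in Hilbert spaces,
\emph{Stochastics} \textbf{23} (1987), 1--23.

\bibitem{FK} M. Foondun and D. Khoshnevisan,
Intermittence and nonlinear parabolic stochastic partial differential equations,
\emph{Electron. J. Probab.} \textbf{14} (2009), 548--568.

\bibitem{Huang} J. Huang,
On stochastic heat equation with measure initial data,
\emph{Electron. Commun. Probab.} \textbf{22} (2017), no.~40; arXiv:1612.04763.

\bibitem{LXY} P.-S. Li, J. Xiong and X. Yang,
Pathwise uniqueness for the stochastic heat equation with a $3/4$-H\"older
diffusion coefficient, arXiv:2611.26544.

\bibitem{Mueller} C. Mueller,
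On the support of solutions to the heat equation with noise,
\emph{Stochastics Stochastics Rep.} \textbf{37} (1991), 225--245.

\bibitem{MN} C. Mueller and D. Nualart,
Regularity of the density for the stochastic heat equation,
\emph{Electron. J. Probab.} \textbf{13} (2008), 2248--2258.

\bibitem{Shiga} T. Shiga,
Two contrasting properties of solutions for one-dimensional stochastic partial
differential equations, \emph{Canad. J. Math.} \textbf{46} (1994), 415--437.

\bibitem{SY} C. Stricker and M. Yor,
Calcul stochastique d\'ependant d'un param\`etre,
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{45} (1978), 109--133.

\bibitem{Walsh} J. B. Walsh,
An introduction to stochastic partial differential equations,
\emph{Lecture Notes in Math.} \textbf{1180}, Springer, 1986, 265--439.

\bibitem{Zakai} M. Zakai,
Some moment inequalities for stochastic integrals and for solutions of
stochastic differential equations,
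\emph{Israel J. Math.} \textbf{5} (1967), 170--176.

\end{thebibliography}

\end{document}
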